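\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\barH}{{\overline{\HH}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Rates of mixing for infinite measure semiflows \\ via the reinduced map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bruin, Melbourne and Terhesiu on mixing rates and higher order asymptotics for nonMarkov semiflows with infinite measure. All frequencies are treated on the reinduced Gibbs-Markov map, and the only dynamical results quoted are the classical ones on the invariant density and spectral gap of that map. Neither Keller-Liverani perturbation theory nor continuous time operator renewal theory is used, and the Dolgopyat-type estimate is proved directly. The argument also weakens the hypotheses and improves the error term.
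\end{abstract}

\section{Introduction}\label{sec:intro}

In infinite ergodic theory, a rate of mixing takes the form of an asymptotic expansion for the correlation function. For maps, such expansions were obtained in~\cite{MT12}, building on the renewal theorem of~\cite{GL}, and were sharpened in~\cite{T15}. For semiflows, one must also control high frequencies. This was done in~\cite{MT17}, using the method of Dolgopyat~\cite{D98}, when there is a Gibbs-Markov first return map.

Bruin, Melbourne \& Terhesiu~\cite{BMT} removed the Markov assumption. They study the suspension of a map $F$ under a nonintegrable roof function $\tau$, where only a reinduced map $G=F^\sigma$ is Gibbs-Markov. The proof of their main result~\cite[Theorem~2.5]{BMT} uses two models of the semiflow. Low frequencies are analysed over $F$, on an abstract Banach space, by the perturbation theory of~\cite{KL,LT}. High frequencies are analysed over $G$, by combining the renewal operators and Dolgopyat estimate of~\cite{MT17} with a convolution decomposition of the transfer operators of the semiflow. We know of no other proof. The subsequent paper~\cite{MT20}, on mixing without rates, uses the same perturbation theory.

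In this paper, we prove the theorem using the model over $G$ alone. The abstract Banach space disappears from the proof and from the statement, and the error term becomes smaller. The precise result is Theorem~\ref{thm:main}; the following example shows what it gives in a typical case.

\begin{example}
Let $f_t$ be the suspension, under a Lipschitz roof function with values in $[2,\infty)$, of the intermittent map $x\mapsto x(1+ax^{1/\beta})\bmod 1$, where $a>0$ and $\beta\in(\frac12,1)$. Assume that there are no approximate eigenfunctions. The other hypotheses are checked in~\cite[Section~9]{BMT}, with $Y$ the domain of the rightmost branch. For observables $v,w$ supported in $Y\times(0,1)$, with $v$ H\"older and $w$ smooth enough along the semiflow, we obtain
\[
\textstyle \int v\,w\circ f_t=\sum_{j(1-\beta)<\beta} d_jt^{-j(1-\beta)}\int v\int w+O(t^{-(\beta-\eps)}).
\]
The error term in~\cite{BMT} is $O(t^{-(\frac12-\eps)})$, and there $v$ must also have bounded variation.
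\end{example}

The simplification comes from two observations.
\begin{itemize}
\item[(a)] The tail assumption concerns $\tau$, whereas $G$ sees only the induced roof function~$\varphi$. However, a telescoping sum compares the Laplace transforms of $\tau$ and $\varphi$ (Proposition~\ref{prop:chi}). The error is controlled by a moment bound, which follows on applying one of the hypotheses of~\cite{BMT} to the constant function. Hence no spectral theory is required for $F$.
\item[(b)] We recover the correlation function at time $t$ from a difference of its Laplace transform along the line $\Re s=\pi/t$. No boundary values, contour shifts or truncated oscillatory integrals are needed. On this line the resolvent exists automatically, so the Dolgopyat estimate reduces to an a priori bound, which we read off at a single point (Lemma~\ref{lem:dolg}).
\end{itemize}

Several of the tools are borrowed. In discrete time, working on the reinduced map and comparing the two return times is the approach of Bruin \& Terhesiu~\cite{BT}; see also~\cite{BMT21}. This is the closest precedent for~(a). Our formula for the Laplace transform is that of Pollicott~\cite{P85}, in the form used for unbounded roof functions and return times in~\cite{M18,BMT21}. Lowering the H\"older exponent to accommodate a nonintegrable roof function is taken from~\cite{MT17}, and the first step in Proposition~\ref{prop:chi} imitates an eigenvalue identity of Gou\"ezel~\cite{G10} that is also used in~\cite{BMT}. In~(b), the shift by half a period is classical and appears in~\cite{GL,MT12,MT17,BMT}. Inversion at distance $1/n$ from the unit circle was used by Terhesiu~\cite{T15} to improve the discrete time rates under stronger tail assumptions. The convexity argument in Lemma~\ref{lem:dolg} goes back to Dolgopyat~\cite{D98}, and geometric expansions like the one in Proposition~\ref{prop:U} are common in renewal theory, see for instance~\cite[Section~5]{G04}. The variants in~\cite[Sections~6 and~7]{BMT}, which have different hypotheses, are not considered here.

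Section~\ref{sec:setup} contains the hypotheses and the main result. In Section~\ref{sec:strategy}, we reduce this result to two lemmas about a Laplace transform. The transform is computed in Section~\ref{sec:rep}, and the two lemmas are proved in Sections~\ref{sec:small} and~\ref{sec:large}.

\paragraph{Notation}
Both $x\ll y$ and $x=O(y)$ mean that $|x|\le Cy$ for a constant $C$, and $x\asymp y$ means that $x\ll y\ll x$. We set $\HH=\{\Re s>0\}$ and $\barH=\{\Re s\ge0\}$. For functions on $(0,\infty)$, convolution is denoted by $\star$ and the Laplace transform by $\hat f(s)=\int_0^\infty e^{-st}f(t)\,dt$.

\section{Abstract set-up}\label{sec:setup}

The setting is that of~\cite{BMT}. Let $F:Y\to Y$ be an ergodic transformation preserving a Borel probability measure $\mu$ on a bounded metric space $(Y,d_Y)$. The roof function $\tau:Y\to\R$ satisfies $\operatorname{ess\,inf}\tau>1$ and
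\begin{equation}\label{eq:tail}
\mu(\tau>t)=ct^{-\beta}+H(t),\qquad H(t)=O(t^{-q})\quad\text{for $t>0$},
\end{equation}
where $c>0$, $\beta\in(\frac12,1)$ and $q\in(1,2\beta]$. Since $H(t)=1-ct^{-\beta}$ for $t\le1$, we have $H\in L^1(0,\infty)$. The suspension semiflow $F_t:Y^\tau\to Y^\tau$ sends $(y,u)$ to $(y,u+t)$, with $(y,\tau(y))$ glued to $(Fy,0)$. It preserves $\mu^\tau=\mu\times{\rm Lebesgue}$.

Let $Z\subset Y$ have positive measure, and let $G=F^\sigma:Z\to Z$, where $\sigma:Z\to\Z^+$ is a return time, not necessarily the first, such that $\mu(\sigma>n)$ decays exponentially. Write
\[
\textstyle \tau_\ell=\sum_{j=0}^{\ell-1}\tau\circ F^j,\qquad \varphi=\tau_\sigma:Z\to\R^+,\qquad \varphi_n=\sum_{j=0}^{n-1}\varphi\circ G^j.
\]

\subsection{Hypotheses}

\paragraph{Assumptions on $F$ and $\tau$}
We assume
\begin{itemize}
\item[\textbf{(H0)}] $\sup_{n\ge1}\int_Y\tau^\gamma\;\tau^\gamma\circ F^n\,d\mu<\infty$ for each $\gamma\in(0,\beta)$.
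\end{itemize}
This replaces hypothesis \textbf{(H1)} of~\cite{BMT}. The latter asks, for each $\gamma\in(0,\beta)$ and each large $p<\infty$, for a Banach space $\cB$ containing the constants such that: (i) $\cB$ embeds compactly in $L^p(Y)$; (ii) the twisted transfer operators of $F$ satisfy a uniform Lasota-Yorke inequality on $\cB$; (iii) $|R_F(\tau^\gamma|v|)|_p\ll\|v\|_\cB$ for $v\in\cB$, where $R_F$ is the transfer operator of $F$.

\begin{prop}\label{prop:H0}
(H1) implies (H0).
\end{prop}

\begin{proof}
Take $p$ so large that its conjugate exponent satisfies $p'\gamma<\beta$. For $n\ge1$,
\[
\textstyle\int_Y\tau^\gamma\;\tau^\gamma\circ F^n\,d\mu=\int_YR_F(\tau^\gamma)\;\tau^\gamma\circ F^{n-1}\,d\mu\le|R_F(\tau^\gamma)|_p\,|\tau^\gamma|_{p'}.
\]
This is finite by~\eqref{eq:tail} and (H1)(iii) with $v=1$.
\end{proof}

\paragraph{Assumptions on $G$ and $\sigma$}
The remaining hypotheses are those of~\cite{BMT}. Let $d_Z$ be a bounded metric on $Z$. (Boundedness is implicit in~\cite[Remark~2.4]{BMT}.) Let $\alpha$ be a finite or countable partition of $Z$ into sets of positive measure, on each of which $\sigma$ is constant, and put $\varphi(a)=\inf_a\varphi$. We require constants $\lambda>1$, $\eta\in(0,1]$, $C>0$ such that the following hold for all $a\in\alpha$ and $z,z'\in a$.
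\begin{itemize}
\item[\textbf{(H2)}]
(i) $G:a\to Z$ is a measure-theoretic bijection.\\
(ii) $d_Z(Gz,Gz')\ge\lambda d_Z(z,z')$.\\
(iii) $|\log\xi(z)-\log\xi(z')|\le Cd_Z(Gz,Gz')^\eta$, where $\xi=d\mu|_Z/d(\mu|_Z\circ G)$.\\
(iv) $d_Y(F^\ell z,F^\ell z')\le Cd_Z(Gz,Gz')$ for $0\le\ell<\sigma(a)$.
\item[\textbf{(H3)}] $|\tau_\ell(z)-\tau_\ell(z')|\le C\varphi(a)\,d_Z(Gz,Gz')^\eta$ for $1\le\ell\le\sigma(a)$.
\end{itemize}

As usual, itineraries identify $G:Z\to Z$, modulo null sets, with the shift on $\alpha^\N$. We write $az$ for the preimage of $z$ in $a$. For $\theta\in(0,1)$, let $d_\theta(z,z')=\theta^n$, where $n$ is the number of initial symbols shared by $z$ and $z'$. Let $|f|_\theta$ be the $d_\theta$-Lipschitz constant of $f:Z\to\C$, and let $\cF_\theta$ be the Banach algebra with norm $\|f\|_\theta=|f|_\infty+|f|_\theta$. By (H2)(ii), $d_Z^\eta\ll d_{\theta_0}$ where $\theta_0=\lambda^{-\eta}$. Functions such as $\varphi$ that are Lipschitz on partition elements are extended by continuity to all of $\alpha^\N$.

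A \emph{finite subsystem} is a set $Z_0=\alpha_0^\N$ with $\alpha_0\subset\alpha$ finite. Let $M_bf=e^{ib\varphi}f\circ G$. Following~\cite[Section~3.1]{M18}, there are \emph{approximate eigenfunctions} on $Z_0$ if for every $r_0>0$ one can find $r_1,r_2>r_0$, $C>0$, real sequences $b_k$, $x_k$ with $|b_k|\to\infty$, and functions $f_k:Z\to\C$ with $|f_k|\equiv1$ and $|f_k|_{\theta_0}\le C|b_k|$, such that
\[
|M_{b_k}^{n_k}f_k-e^{ix_k}f_k|\le C|b_k|^{-r_1}\quad\text{on $Z_0$},\qquad\text{where } n_k=[r_2\log|b_k|].
\]
\begin{itemize}
\item[\textbf{(H4)}] On some finite subsystem $Z_0$ there are no approximate eigenfunctions.
\end{itemize}
(Versions of the definition that allow rougher $f_k$ only make (H4) stronger.)

\paragraph{Observables}
Observables are supported in $\tY=Y\times[0,1]$. Let $\|v\|_{C^\eta}$ be the sum of $|v|_\infty$ and the supremum over $u$ of the $\eta$-H\"older constant of $v(\cdot,u)$, and write $v\in C^\eta(\tY)$ if this is finite. Write $w\in L^{\infty,m}(\tY)$ if $w$ has support in $Y\times(0,1)$ and $|w|_{\infty,m}=\max_{0\le j\le m}|\partial_u^jw|_\infty<\infty$. Set
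\[
\textstyle\rho_{v,w}(t)=\int_{Y^\tau}v\;w\circ F_t\,d\mu^\tau,\qquad \bar v=\int_{\tY}v\,d\mu^\tau,\qquad\bar w=\int_{\tY}w\,d\mu^\tau.
\]

\subsection{Rates of mixing and higher order asymptotics}

Let $J$ be the largest integer with $J(1-\beta)<1$. Define $c_0=c\,\Gamma(1-\beta)$ and
\[
e_j=\frac{(-1)^{j-1}}{c_0^j\,\Gamma(1-j(1-\beta))},\qquad d_j=e_j\Big(\int_0^\infty H(t)\,dt\Big)^{j-1},\qquad 1\le j\le J.
\]
In particular, $d_1=e_1=\frac{1}{c\pi}\sin\beta\pi$.

\begin{theorem}\label{thm:main}
Assume (H0) and (H2)--(H4). For every $\eps>0$, there exists $m\ge2$ such that
\[
\rho_{v,w}(t)=\sum_{j=1}^Jd_jt^{-j(1-\beta)}\,\bar v\bar w+O\Big(\|v\|_{C^\eta}|w|_{\infty,m}\big\{t^{-(\beta-\eps)}+t^{-(1-2\beta+q)}\big\}\Big)
\]
for all $v\in C^\eta(\tY)$, $w\in L^{\infty,m}(\tY)$, $t\ge1$.
\end{theorem}

\begin{cor}\label{cor:BMT}
Assume (H1)--(H4), and let $0<\kappa\le\beta(1-2\beta+q)/q$. There exists $m\ge2$ such that
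\[
\rho_{v,w}(t)=\sum_{j\ge1,\ j(1-\beta)<\kappa}d_jt^{-j(1-\beta)}\,\bar v\bar w+O\big(\|v\|_{C^\eta}|w|_{\infty,m}\,t^{-\kappa}\big)
\]
for all $v\in C^\eta(\tY)$, $w\in L^{\infty,m}(\tY)$, $t>0$.
\end{cor}

\begin{proof}
We have $\kappa<\beta$ because $2\beta>1$, and $\kappa<1-2\beta+q$ because $\beta<q$. So for $t\ge1$ it suffices to apply Proposition~\ref{prop:H0} and Theorem~\ref{thm:main} with $\eps=\beta-\kappa$. For $t\le1$, both $\rho_{v,w}(t)$ and the sum are $O(|v|_\infty|w|_\infty t^{-\kappa})$.
\end{proof}

\begin{rmk}
(a) Corollary~\ref{cor:BMT} contains~\cite[Theorem~2.5]{BMT}. There, $\kappa=\beta(1-2\beta+q)/q$ for $q<2\beta$ and $\kappa=\frac12-\eps$ for $q=2\beta$, the map $F$ is mixing, and $\sup_u\|v(\cdot,u)\|_\cB$ is added to the norm of $v$.

(b) If $\int_0^\infty H\neq0$, then Theorem~\ref{thm:main} gives second order asymptotics whenever $\beta>\frac23$. In~\cite{BMT}, this is obtained for $\beta>\frac34$ when $q=2\beta$.
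\end{rmk}

\section{Strategy of proof for Theorem~\ref{thm:main}}\label{sec:strategy}

We quote two classical consequences of (H2)(i)--(iii), see~\cite[Chapter~4]{A} and~\cite[Section~1]{AD}.
\begin{itemize}
\item[(G1)] There is a $G$-invariant probability measure $\mu_Z$ whose density with respect to $\mu|_Z$ is bounded above and below. Its transfer operator is $Rf(z)=\sum_{a\in\alpha}p_a(z)f(az)$, where $\sum_ap_a\equiv1$, $\inf p_a>0$ and $\|p_a\|_{\theta_0}\ll\mu_Z(a)$.
\item[(G2)] Let $Pf=\int_Zf\,d\mu_Z$. For each $\theta\in[\theta_0,1)$, the norm of $R^n-P$ on $\cF_\theta$ decays exponentially.
\end{itemize}
Let $\bar\sigma=\int_Z\sigma\,d\mu_Z$. Then
\begin{equation}\label{eq:tower}
\int_Yf\,d\mu=\bar\sigma^{-1}\int_Z\sum_{\ell=0}^{\sigma-1}f\circ F^\ell\,d\mu_Z\quad\text{for $f\in L^1(Y)$},
\end{equation}
since the right-hand side defines an $F$-invariant probability measure that is absolutely continuous with respect to the ergodic measure $\mu$.

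\begin{prop}\label{prop:mom}
For each $\gamma\in(0,\beta)$, the functions $\sigma\varphi^\gamma$ and $\sum_{\ell=0}^{\sigma-1}\tau_\ell^\gamma\;\tau^\gamma\circ F^\ell$ lie in $L^1(\mu_Z)$.
\end{prop}

\begin{proof}
Choose $r>1$ with $r\gamma<\beta$, and let $r'$ be the conjugate exponent. By~\eqref{eq:tail}, (H0) and boundedness of $d\mu_Z/d\mu$, the functions $\tau^\gamma\circ F^\ell$ $(\ell\ge0)$ and $\tau^\gamma\circ F^j\;\tau^\gamma\circ F^\ell$ $(0\le j<\ell)$ are uniformly bounded in $L^r(\mu_Z)$. By subadditivity of $x\mapsto x^\gamma$ and H\"older's inequality, both integrals are $\ll\sum_{\ell\ge0}|\sigma1_{\{\sigma>\ell\}}|_{r'}$. This is finite since $\sigma$ has exponential tails.
\end{proof}

From now on, we normalise so that $\|v\|_{C^\eta}\le1$ and $|w|_{\infty,m}\le1$; all constants are independent of $v$ and $w$. Fix $\gamma\in(\beta-\eps,\beta)$ so close to $\beta$ that
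\begin{equation}\label{eq:gamma}
3\beta-2\gamma<1,\quad\text{and hence}\quad 2\gamma>\beta.
\end{equation}

We split $\rho_{v,w}$ according to the number of iterates of $G$. Extend $v(y,\cdot)$ and $w(y,\cdot)$ by zero outside $[0,1]$, set
\[
\tilde v(z,u)=\sum_{\ell=0}^{\sigma(z)-1}v(F^\ell z,u-\tau_\ell(z)),\qquad z\in Z,\ u\in\R,
\]
and define $\tilde w$ in the same way. Thus $\tilde v(z,u)$ equals $v(F_u(z,0))$ for $0\le u<\varphi(z)$ and vanishes otherwise, and $\int|\tilde v(z,u)|\,du\le\sigma(z)$. Also, $w(F_x(z,0))=\sum_{n\ge0}\tilde w(G^nz,x-\varphi_n(z))$ for $x\ge0$. By~\eqref{eq:tower}, $\rho_{v,w}=\sum_{n\ge0}\rho_n$ where
\begin{equation}\label{eq:rhon}
\rho_n(t)=\bar\sigma^{-1}\int_Z\int_0^{\varphi(z)}\tilde v(z,u)\,\tilde w(G^nz,t+u-\varphi_n(z))\,du\,d\mu_Z.
\end{equation}
The first term is negligible: by Proposition~\ref{prop:mom},
\begin{equation}\label{eq:rho0}
\textstyle|\rho_0(t)|\le\int_Z\sigma1_{\{\varphi>t\}}\,d\mu_Z\ll t^{-\gamma}.
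\end{equation}
Let $\rho_*=\rho_{v,w}-\rho_0$. This function is bounded, and it is continuous because $w$ is continuous along the semiflow.

Throughout, points of $\HH$ are written as $s=h+ib$, and we set
\[
\Delta f(s)=f(s+ih)-f(s).
\]
Note that $h\le|s|$, and that $\frac12|s|\le|s'|\le2|s|$ for all $s'$ on the segment from $s$ to $s+ih$. We compare $\hat\rho_*$ with $1/g$, where
\[
\textstyle g(s)=\int_Y(1-e^{-s\tau})\,d\mu.
\]

\begin{lemma}\label{lem:small}
If $\delta>0$ is small enough, then $|\Delta(\hat\rho_*-\bar v\bar w/g)(s)|\ll h^\gamma|s|^{-1}$ for all $s\in\HH$ with $|s|\le\delta$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $\delta\in(0,1)$. If $m$ is large enough, then $|\Delta\hat\rho_*(s)|\ll h^\gamma|s|^{-2}$ for all $s\in\HH$ with $|s|\ge\delta$ and $h\le\delta/4$.
\end{lemma}

Granted these lemmas, it remains to understand the scalar function $g$. We make repeated use of the inequality
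\begin{equation}\label{eq:exp}
|e^{-x}-e^{-x'}|\le2|x-x'|^r\quad\text{for $x,x'\in\barH$, $r\in(0,1]$}.
\end{equation}
It shows that $g$ is $\gamma$-H\"older on $\barH$. Also $g(0)=0$ and $|g|\le2$. By~\eqref{eq:tail}, for $s\in\HH$,
\begin{equation}\label{eq:g}
\textstyle g(s)=s\int_0^\infty e^{-st}\mu(\tau>t)\,dt=c_0s^\beta+s\hat H(s).
\end{equation}
Since $\hat H$ is bounded, $|g(s)|\asymp|s|^\beta$ for small $s$. Let $k_j(t)=t^{-j(1-\beta)}1_{\{t>0\}}$, and define
\[
\textstyle U=e_1k_1+\sum_{j=2}^Je_j\,k_j\star H^{\star(j-1)}.
\]

\begin{prop}\label{prop:U}
Let $\delta>0$ be small enough.
\begin{itemize}
\item[(a)] $U$ is continuous on $(0,\infty)$, and $U(t)=\sum_{j=1}^Jd_jt^{-j(1-\beta)}+O(t^{-(1-2\beta+q)})$ for $t\ge1$.
\item[(b)] $|\Delta(\hat U-1/g)(s)|\ll h^\gamma|s|^{-1}$ for $s\in\HH$ with $|s|\le\delta$.
\item[(c)] $|\Delta\hat U(s)|\ll h^\gamma|s|^{-2\beta}$ for $s\in\HH$ with $|s|\ge\delta$, $h\le1$.
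\end{itemize}
\end{prop}

\begin{proof}
(a) The integrable functions that are $O(t^{-q})$ on $(0,\infty)$ are closed under convolution, since one of the two arguments in a convolution at $t$ is at least $t/2$. So $K=H^{\star(j-1)}$ is such a function for $2\le j\le J$. On $(0,\infty)$, the function $k_j\star K$ is the locally uniform limit of the continuous functions $\min\{k_j,n\}\star K$. By scaling,
\begin{align*}
\Big|(k_j\star K)(t)-k_j(t)\int_0^\infty K\Big|&\ll\int_0^\infty|k_j(t-x)-k_j(t)|\,x^{-q}\,dx\\
&=t^{1-q-j(1-\beta)}\int_0^\infty|k_j(1-x)-1|\,x^{-q}\,dx.
\end{align*}
The last integral is finite because $1<q<2$ and $j(1-\beta)<1$, and the exponent of $t$ is at most $-(1-2\beta+q)$. Finally, $\int K=(\int H)^{j-1}$.

(b) By~\eqref{eq:g}, we can define $X(s)=1-g(s)/(c_0s^\beta)=-c_0^{-1}s^{1-\beta}\hat H(s)$. Since $\hat k_j(s)=\Gamma(1-j(1-\beta))s^{j(1-\beta)-1}$,
\begin{equation}\label{eq:hatU}
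\hat U=\frac{1+X+\dots+X^{J-1}}{c_0s^\beta}=\frac1g-\frac{X^J}{g},
\end{equation}
where the integral defining $\hat U$ converges absolutely on $\HH$. The first expression for $X$ gives
\[
|\Delta X(s)|\ll h^\gamma|s|^{-\beta}+|s|^\gamma h|s|^{-1-\beta}\ll h^\gamma|s|^{-\beta}\quad\text{on $\HH$},
\]
and the second gives $|X(s)|\ll|s|^{1-\beta}$. Hence $|\Delta(X^J/g)(s)|\ll h^\gamma|s|^{(J-1)(1-\beta)-2\beta}$ for $|s|\le\delta$. The exponent of $|s|$ equals $(J+1)(1-\beta)-2$, which is at least $-1$ by the choice of $J$.

(c) Here $X$ is bounded, since $|g|\le2$. So the first equality in~\eqref{eq:hatU} gives $|\Delta\hat U(s)|\ll h^\gamma|s|^{-2\beta}+h|s|^{-1-\beta}\ll h^\gamma|s|^{-2\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta\in(0,1)$ as in Lemma~\ref{lem:small} and Proposition~\ref{prop:U}, and then $m\ge2$ as in Lemma~\ref{lem:large}. The estimate is trivial for $t$ in a bounded range, so we may suppose that $h=\pi/t\le\delta/4$. Let $E=\rho_*-\bar v\bar w\,U$. By the two lemmas and Proposition~\ref{prop:U}(b,c),
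\[
\int_{-\infty}^\infty|\Delta\hat E(h+ib)|\,db\ll h^\gamma\int_{-1}^1\frac{db}{|h+ib|}+h^\gamma\int_{-\infty}^\infty\frac{db}{\max\{\delta,|b|\}^{2\beta}}\ll t^{-\gamma}\log t.
\]
Now $b\mapsto\Delta\hat E(h+ib)$ is the Fourier transform of the integrable function $x\mapsto(e^{-ihx}-1)e^{-hx}E(x)1_{\{x>0\}}$. At $x=t$, this function is continuous and takes the value $-2e^{-\pi}E(t)$. By Fourier inversion, $|E(t)|\ll t^{-\gamma}\log t\ll t^{-(\beta-\eps)}$. The theorem follows from~\eqref{eq:rho0} and Proposition~\ref{prop:U}(a).
\end{proof}

\section{Representation of $\hat\rho_*(s)$}\label{sec:rep}

Fix $\nu\in(0,\beta-\gamma)$ and set $\theta=\theta_0^\nu$. We write $\|\cdot\|$ for the norm of $\cF_\theta$ and for the corresponding operator norm. For $s\in\barH$, define $\hat R(s)f=R(e^{-s\varphi}f)$ and
\begin{align*}
V_s(z)&=\int_0^{\varphi(z)}\! e^{-s(\varphi(z)-u)}\tilde v(z,u)\,du=\sum_{\ell=0}^{\sigma(z)-1}\int_0^1e^{-s(\varphi(z)-\tau_\ell(z)-u)}v(F^\ell z,u)\,du,\\
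W_s(z)&=\int_0^{\varphi(z)}\! e^{-su}\tilde w(z,u)\,du=\sum_{\ell=0}^{\sigma(z)-1}\int_0^1e^{-s(\tau_\ell(z)+u)}w(F^\ell z,u)\,du.
\end{align*}

\begin{prop}\label{prop:reg}
There exists $C>0$ such that for all $s,s'\in\barH$ and $f\in\cF_\theta$,
\begin{itemize}
\item[(a)] $|W_s|_1\le C|w|_\infty$ and $|W_s-W_{s'}|_1\le C|w|_\infty|s-s'|^\gamma$.
\item[(b)] $\|RV_s\|\le C(1+|s|)$ and
\[
\|RV_s-RV_{s'}\|+\|\hat R(s)-\hat R(s')\|\le C(1+|s|+|s'|)|s-s'|^\gamma.
\]
\item[(c)] $|\hat R(s)f|_\infty\le e^{-\Re s}|f|_\infty$ and $|\hat R(s)f|_\theta\le\theta|f|_\theta+C(1+|s|)|f|_\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Each exponential above has the form $e^{-sx}$ with $0\le x\le\varphi$. Hence (a) follows from~\eqref{eq:exp} and Proposition~\ref{prop:mom}.

For $a\in\alpha$, let $\psi_{a,s}(z)$ denote either $V_s(az)$ or $e^{-s\varphi(az)}$. By (H3), $\sup_a\varphi\ll\varphi(a)$. By (H2)(iv), (H3) and~\eqref{eq:exp},
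\begin{gather*}
|\psi_{a,s}|_\infty\le\sigma(a),\qquad\|\psi_{a,s}\|_{\theta_0}\ll(1+|s|)\sigma(a)\varphi(a),\\
|\psi_{a,s}-\psi_{a,s'}|_\infty\ll\sigma(a)\big(\varphi(a)|s-s'|\big)^{\gamma/(1-\nu)},
\end{gather*}
where we used $\gamma/(1-\nu)<1$. Since $d_\theta=d_{\theta_0}^\nu$, every $\psi\in\cF_{\theta_0}$ satisfies $\|\psi\|\le3|\psi|_\infty^{1-\nu}\|\psi\|_{\theta_0}^\nu$. Therefore
\begin{align*}
\|\psi_{a,s}\|&\ll(1+|s|)\sigma(a)\varphi(a)^\nu,\\
\|\psi_{a,s}-\psi_{a,s'}\|&\ll(1+|s|+|s'|)\sigma(a)\varphi(a)^{\gamma+\nu}|s-s'|^\gamma.
\end{align*}
By (G1) and Proposition~\ref{prop:mom}, $\sum_a\|p_a\|\sigma(a)\varphi(a)^{\gamma+\nu}<\infty$. For the two choices of $\psi_{a,s}$, we have $RV_s=\sum_ap_a\psi_{a,s}$ and $\hat R(s)f=\sum_ap_a\psi_{a,s}f(a\,\cdot)$ respectively, and $|f(a\,\cdot)|_\theta\le\theta|f|_\theta$. This proves~(b). Since $\sum_ap_a\equiv1$, it also gives
\[
\textstyle|\hat R(s)f|_\theta\le\theta|f|_\theta+|f|_\infty\sum_a|p_a\psi_{a,s}|_\theta\le\theta|f|_\theta+C(1+|s|)|f|_\infty.
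\]
The first estimate in (c) holds because $\varphi>1$.
\end{proof}

For $s\in\HH$, iterating part~(c) shows that the spectral radius of $\hat R(s)$ on $\cF_\theta$ is at most $\max\{\theta,e^{-h}\}<1$. So we can define $\hat T(s)=(I-\hat R(s))^{-1}=\sum_{n\ge0}\hat R(s)^n$.

\begin{prop}[cf.~\cite{P85,M18}]\label{prop:poll}
$\hat\rho_*(s)=\bar\sigma^{-1}\int_Z\hat T(s)RV_s\;W_s\,d\mu_Z$ for all $s\in\HH$.
\end{prop}

\begin{proof}
Let $n\ge1$. In~\eqref{eq:rhon} we have $u\le\varphi_n(z)$, so
\[
\int_0^\infty e^{-st}\tilde w(G^nz,t+u-\varphi_n(z))\,dt=e^{-s(\varphi_n(z)-u)}W_s(G^nz).
\]
Since $\varphi_n=\varphi+\varphi_{n-1}\circ G$, it follows that
\[
\bar\sigma\hat\rho_n(s)=\int_ZV_s\;\big(e^{-s\varphi_{n-1}}\,W_s\circ G^{n-1}\big)\circ G\,d\mu_Z=\int_Z\hat R(s)^{n-1}RV_s\;W_s\,d\mu_Z.
\]
Now sum over $n\ge1$, noting that $\sum_n|\rho_n|\le\rho_{|v|,|w|}\le1$.
\end{proof}

\section{Estimates for small $s$: proof of Lemma~\ref{lem:small}}\label{sec:small}

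We isolate the singularity of $\hat T$ by the standard device of a rank one perturbation. By (G2) and the identity $(R-P)^n=R^n-P$, the operator $I-R+P$ is invertible on $\cF_\theta$. By Proposition~\ref{prop:reg}(b),
\[
A(s)=(I-\hat R(s)+P)^{-1}
\]
exists and is $\gamma$-H\"older in $s$ on a half-disc $\Omega=\{s\in\barH:|s|\le\delta_0\}$. Let $\zeta(s)=A(s)1$. Then $\zeta(0)=1$ and $PA(0)=P$. Define
\begin{equation}\label{eq:D}
D(s)=\bar\sigma^{-1}\Big(1-\int_Z\zeta(s)\,d\mu_Z\Big)=\bar\sigma^{-1}\int_Z(1-e^{-s\varphi})\zeta(s)\,d\mu_Z,
\end{equation}
where the second equality comes from integrating $(I-\hat R(s)+P)\zeta(s)=1$.

We say that $\chi:\Omega\to\C$ is of \emph{second order} if $\chi(0)=0$ and
\[
|\chi(s)-\chi(s')|\le C(|s|+|s'|)^\gamma|s-s'|^\gamma\quad\text{for $s,s'\in\Omega$}.
\]
In that case, $|\chi(s)|\le C|s|^{2\gamma}$. A product of two $\gamma$-H\"older functions vanishing at $0$ is of second order, and we can take $C$ to be twice the product of their H\"older constants.

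\begin{prop}\label{prop:chi}
$D-g$ is of second order.
\end{prop}

\begin{proof}
We have the telescoping sum $1-e^{-s\varphi}=\sum_{\ell=0}^{\sigma-1}e^{-s\tau_\ell}(1-e^{-s\tau\circ F^\ell})$. On the other hand, $\bar\sigma g(s)=\int_Z\sum_{\ell=0}^{\sigma-1}(1-e^{-s\tau\circ F^\ell})\,d\mu_Z$ by~\eqref{eq:tower}. Hence
\begin{align*}
\bar\sigma(D(s)-g(s))={}&\int_Z(1-e^{-s\varphi})(\zeta(s)-1)\,d\mu_Z\\
&-\int_Z\sum_{\ell=0}^{\sigma-1}(1-e^{-s\tau_\ell})(1-e^{-s\tau\circ F^\ell})\,d\mu_Z.
\end{align*}
At each point of $Z$, the four factors vanish at $s=0$ and are $\gamma$-H\"older in $s$, with constants $2\varphi^\gamma$, $O(1)$, $2\tau_\ell^\gamma$ and $2\tau^\gamma\circ F^\ell$ respectively. So the two integrands are of second order, with constants that are integrable by Proposition~\ref{prop:mom}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Since $2\gamma>\beta$, Proposition~\ref{prop:chi} shows that $|D(s)|\asymp|g(s)|\asymp|s|^\beta$ for small $s\in\HH$. For $f\in\cF_\theta$, we have $(I-\hat R+P)\hat Tf=f+P\hat Tf$, that is,
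\[
\textstyle\hat Tf=Af+\zeta\int_Z\hat Tf\,d\mu_Z.
\]
Integrating and using~\eqref{eq:D}, we get $\bar\sigma D\int_Z\hat Tf\,d\mu_Z=\int_ZAf\,d\mu_Z$. Hence Proposition~\ref{prop:poll} becomes $\hat\rho_*=B+N/D$, where
\begin{align*}
B(s)&=\textstyle\bar\sigma^{-1}\int_ZA(s)RV_s\;W_s\,d\mu_Z,\\
N(s)&=\textstyle\bar\sigma^{-2}\int_ZA(s)RV_s\,d\mu_Z\,\int_Z\zeta(s)W_s\,d\mu_Z.
\end{align*}
By Proposition~\ref{prop:reg}, the functions $B$, $N$ and $D$ are $\gamma$-H\"older on $\Omega$. By~\eqref{eq:tower}, $N(0)=\bar\sigma^{-2}\int_ZV_0\,d\mu_Z\int_ZW_0\,d\mu_Z=\bar v\bar w$. Thus
\[
\hat\rho_*-\frac{\bar v\bar w}{g}=B+\frac{Q}{Dg},\qquad Q=(N-N(0))g-N(0)(D-g).
\]
By Proposition~\ref{prop:chi}, $Q$ is of second order, so $|Q|\ll|s|^{2\gamma}$ and $|\Delta Q|\ll|s|^\gamma h^\gamma$. Also, $|Dg|\asymp|s|^{2\beta}$ and $|\Delta(Dg)|\ll|s|^\beta h^\gamma$. For small $s$, we conclude from~\eqref{eq:gamma} that
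\[
|\Delta(\hat\rho_*-\bar v\bar w/g)(s)|\ll h^\gamma\big(1+|s|^{\gamma-2\beta}+|s|^{2\gamma-3\beta}\big)\ll h^\gamma|s|^{-1}.\qedhere
\]
\end{proof}

\section{Estimates for large $s$: proof of Lemma~\ref{lem:large}}\label{sec:large}

\subsection{A reformulation of (H4)}

Let $Z_0=\alpha_0^\N$ be as in (H4). Fix $a\in\alpha_0$, with corresponding fixed point $a^\infty$, and define
\[
\Psi(z)=\sum_{j\ge1}\big(\varphi(a^jz)-\varphi(a^\infty)\big),\qquad\Phi=\varphi+\Psi-\Psi\circ G,\qquad\Theta(b)=\sup_{Z_0}|e^{ib\Phi}-1|.
\]
Since $\varphi$ is $d_{\theta_0}$-Lipschitz on $a$, we have $\Psi\in\cF_{\theta_0}$ and
\begin{equation}\label{eq:Psi}
\Psi(z)=\varphi_n(a^nz)-n\varphi(a^\infty)+O(\theta_0^n)\quad\text{uniformly in $z\in Z$}.
\end{equation}
Moreover, $\Phi$ is $d_{\theta_0}$-Lipschitz on each of the finitely many elements of $\alpha_0$.

\begin{prop}\label{prop:Theta}
There exists $r>0$ such that for each $\delta>0$, we have $\Theta(b)\gg|b|^{-r}$ for $|b|\ge\delta$.
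\end{prop}

\begin{proof}
The function $f=e^{-ib\Psi}$ has modulus one and satisfies $|f|_{\theta_0}\le|\Psi|_{\theta_0}|b|$. Also $M_b^nf=f\prod_{j=0}^{n-1}e^{ib\Phi\circ G^j}$, so $|M_b^nf-f|\le n\Theta(b)$ on $Z_0$. If for every $r$ there were arbitrarily large $|b|$ with $\Theta(b)<|b|^{-r}$, then these functions would be approximate eigenfunctions (with $x_k=0$, $r_1=r-1$ and any $r_2$). Hence by (H4),
\begin{equation}\label{eq:Theta}
\text{there exist $r,b_0>0$ such that $\Theta(b)\ge|b|^{-r}$ for all $|b|\ge b_0$.}
\end{equation}
For $|b|\ge\delta$, use $\Theta(b)\ge k^{-1}\Theta(kb)$ with a fixed integer $k\ge b_0/\delta$.
\end{proof}

\begin{rmk}
Condition~\eqref{eq:Theta} is our only use of (H4). It also follows directly from the criterion stated in~\cite{BMT}: three fixed points $z_i$ of $G$ whose periods $L_i=\varphi(z_i)$ make $(L_1-L_3)/(L_2-L_3)$ Diophantine. Indeed, choose $Z_0$ to contain the $z_i$. Then $\Phi(z_i)=L_i$, so $b(L_1-L_3)$ and $b(L_2-L_3)$ both lie within $O(\Theta(b))$ of $2\pi\Z$.
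\end{rmk}

\subsection{Estimates for $\hat T(s)$}

\begin{lemma}\label{lem:dolg}
Let $\delta>0$. There exists $\omega\ge1$ such that $\|\hat T(s)\|\ll|s|^\omega$ for all $s=h+ib\in\HH$ with $|b|\ge\delta$.
\end{lemma}

\begin{proof}
Let $f\in\cF_\theta$ with $|f|_\infty=1$, and set $\eps_0=\|(I-\hat R(s))f\|>0$. We have to show that $\|f\|\ll|s|^\omega\eps_0$. By Proposition~\ref{prop:reg}(c),
\[
(1-\theta)|f|_\theta\le C(1+|s|)+\eps_0.
\]
This settles the case $\eps_0\ge1$. When $\eps_0<1$, it gives $\|f\|\ll|s|$, and it remains to bound $\eps_0$ below by a power of $|s|$.

After multiplying $f$ by a constant of modulus one, we can choose $z_*\in Z$ with $\Re f(z_*)\ge1-\eps_0$. Let $k\ge1$. Since $|f-\hat R(s)^kf|_\infty\le k\eps_0$,
\[
\sum_{G^kx=z_*}p^{(k)}(x)\big\{1-\Re\big(e^{-s\varphi_k(x)}f(x)\big)\big\}\le(k+1)\eps_0.
\]
Here, the weights $p^{(k)}(x)$ are those of $R^k$; they sum to $1$, and each is a product of $k$ of the weights in (G1). Every term in the sum is nonnegative. If the first $k$ symbols of $x$ lie in $\alpha_0$, then $p^{(k)}(x)\ge(\min_{a'\in\alpha_0}\inf p_{a'})^k$. Also, for complex $\xi$ with $|\xi|\le1$, we have $|1-\xi|^2\le4(1-e^{-h}\Re\xi)$, as is seen by considering the two signs of $\Re\xi$. Taking $\xi=e^{-ib\varphi_k(x)}f(x)$, we obtain a constant $K>1$ such that
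\begin{equation}\label{eq:phase}
|f(x)-e^{ib\varphi_k(x)}|\le K^k\eps_0^{1/2}
\end{equation}
whenever $G^kx=z_*$ and the first $k$ symbols of $x$ lie in $\alpha_0$.

Let $z\in Z_0$ and $n\ge1$, and let $y\in G^{-n}z_*$ have the same first $n$ symbols as $z$. Then~\eqref{eq:phase} applies to $x=a^ny$ with $k=2n$, and to $x'=a^n(Gy)$ with $k=2n-1$. These two points share their first $n$ symbols, so $|f(x)-f(x')|\ll|s|\theta^n$. By~\eqref{eq:Psi},
\begin{align*}
\varphi_{2n}(x)-\varphi_{2n-1}(x')&=\varphi(y)+\varphi_n(a^ny)-\varphi_n(a^n(Gy))\\
&=\Phi(y)+O(\theta_0^n)=\Phi(z)+O(\theta_0^n).
\end{align*}
Hence $|e^{ib\Phi(z)}-1|\ll|s|\theta^n+K^{2n}\eps_0^{1/2}$. Taking the supremum over $z\in Z_0$ and using Proposition~\ref{prop:Theta}, we find a constant $C_1$ such that
\[
|s|^{-r}\le C_1|s|\theta^n+C_1K^{2n}\eps_0^{1/2}\quad\text{for all $n\ge1$}.
\]
Take the least $n\ge1$ with $C_1|s|\theta^n\le\frac12|s|^{-r}$. Then $K^{2n}\ll|s|^{r'}$, where $r'=2(r+1)\log K/\log\theta^{-1}$. So $\eps_0\gg|s|^{-2(r+r')}$, as required.
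\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
The imaginary parts of $s$ and $s+ih$ are at least $\delta/2$ in absolute value. We estimate the three factors in Proposition~\ref{prop:poll}. By Lemma~\ref{lem:dolg}, Proposition~\ref{prop:reg}(b) and the identity $\Delta\hat T(s)=\hat T(s+ih)\,\Delta\hat R(s)\,\hat T(s)$,
\[
\|\hat T\|\ll|s|^\omega,\quad\|\Delta\hat T\|\ll h^\gamma|s|^{2\omega+1},\quad\|RV_s\|\ll|s|,\quad\|\Delta RV_s\|\ll h^\gamma|s|.
\]
Since $w$ is supported in $Y\times(0,1)$, integration by parts shows that $s^mW_s$ is given by the formula for $W_s$ with $\partial_u^mw$ in place of $w$. So by Proposition~\ref{prop:reg}(a),
\[
|W_s|_1\ll|s|^{-m},\qquad|\Delta W_s|_1\ll h^\gamma|s|^{-m}.
\]
Altogether, $|\Delta\hat\rho_*(s)|\ll h^\gamma|s|^{2\omega+2-m}$, and it suffices to take $m\ge2\omega+4$.
\end{proof}

\end{document}
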